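\documentclass[aps,prd,superscriptaddress]{revtex4-2}
\usepackage{amsmath,amssymb,bm,slashed}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\DeclareMathOperator{\im}{Im}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}

\begin{document}

\title{Regulator-independent bounds on the sea quark form factors of $\Sigma$ hyperons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the light sea quark form factors of $\Sigma$ hyperons in nonlocal chiral
effective theory, with an arbitrary regulator and an arbitrary flavor singlet contact
term. At one loop and leading order in the heavy baryon expansion, the octet and
decuplet contributions reduce to integrals of the regulator against algebraic kernels.
Inequalities between the kernels give sharp upper and lower bounds on
$G_M^{d,\Sigma^+}(Q^2)$ in terms of the light sea form factor of the nucleon, at every
$Q^2$. With lattice input for the nucleon, the magnetic moment lies between $-0.27(4)$
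and $-0.13(4)\,\mu_N$ at this order for a class of regulators that contains all dipoles
with $\Lambda\le1$ GeV. The previous nonlocal result was $-0.676(83)\,\mu_N$. Isospin
symmetry makes the same result hold for the $u$ and $d$ sea of all three $\Sigma$ states.
We also obtain the spectral functions below the two-pion threshold without any chiral
expansion, and show that they are negative.
\end{abstract}
\maketitle

\section{introduction}

The flavor decomposition of baryon form factors shows how quark-antiquark pairs carry
charge and magnetization. The cleanest cases are those in which the flavor of the current
is absent from the valence quarks. For the nucleon this is the strange flavor, which has
been studied for many years in parity-violating electron scattering \cite{Armstrong}.
Lattice QCD now resolves the strange form factors \cite{Green}, most recently in the
continuum limit at the physical pion mass \cite{ETMC}. The light sea form factors of the
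nucleon have been computed as well \cite{Sufian}.

In chiral perturbation theory these quantities contain a flavor singlet low energy
constant, which is not fixed by the electromagnetic form factors \cite{Musolf,Hemmert}.
The loop coefficients of the sea quarks are known from quark flow diagrams and from the
partially quenched theory \cite{Leinweber04,Chen,Arndt}, and they have been used to
extrapolate connected lattice form factors \cite{Shanahan}. Predictions for the sea itself
have relied on two additional assumptions. The singlet constant is set to zero, and the
regulator is given a definite shape and range.

On this basis Wang, Leinweber and Thomas proposed the $d$ quark form factor of $\Sigma^+$
as a large pure sea observable, and found $\mu^{d,\Sigma^+}=-0.38^{+0.16}_{-0.17}\,\mu_N$
\cite{WLT}. Yang and Wang treated both form factors in the covariant nonlocal theory
\cite{YW}. With a dipole regulator and $\Lambda=0.8$--$1.0$ GeV they obtained
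$\mu^{d,\Sigma^+}=-0.676(83)\,\mu_N$, negative magnetic and positive electric sea form
factors, and a large difference between the $u$ sea and the $d$ sea. To our knowledge these
are the most recent predictions, and no direct lattice result exists.

In this paper both assumptions are removed. We solve the nonlocal theory for a general
regulator at leading order in the inverse baryon mass, and bound the sea form factors of
$\Sigma$ by those of the nucleon. The contact term cancels in these bounds, so that
existing lattice results determine the sign and size of $\mu^{d,\Sigma^+}$. Section II
defines the sea form factors and the nonlocal theory. Section III derives the loop
integrals, the bounds and the spectral functions near threshold. Numerical values and
their uncertainties are given in section IV, and section V is a summary.

\section{nonlocal effective Lagrangian}

All form factors refer to quarks of unit charge, and $G_M$ is in nuclear magnetons. As in
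Refs.~\cite{YW,Sufian}, the sea contribution is the disconnected insertion, in which the
current $\bar q\gamma^\mu q$ is contracted with itself. For $m_u=m_d$ the $u$ and $d$
propagators coincide on every gauge field. So do the two quark loops, and so do the
two-point functions of $\Sigma^+$, $\Sigma^0$ and $\Sigma^-$. It follows that
\begin{equation}
G^{u,\Sigma^{i}}_{\rm sea}=G^{d,\Sigma^{i}}_{\rm sea}=G^{d,\Sigma^+}\equiv G^{\Sigma},
\qquad i=+,0,-,
\label{eq:iso}
\end{equation}
and that the strange sea is the same in the three states. These equalities are well known
\cite{Leinweber96}, but the results of Ref.~\cite{YW} do not satisfy them. There the pion
coefficient of the $u$ sea in $\Sigma^+$ is half that of the $d$ sea, and the strange sea
moments of $\Sigma^+$ and $\Sigma^0$ are $-0.067$ and $-0.031$. A $\bar d-\bar u$
asymmetry belongs to the connected insertion \cite{LiuDong}, and cannot appear in
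Eq.~\eqref{eq:iso}. We therefore need only one light sea form factor for $\Sigma$. It will
be compared with the light sea form factor $G^N$ of the nucleon (per flavor) and with the
strange form factor $G^s$ of the nucleon.

We use the Lagrangian of Refs.~\cite{He,YW}. A baryon $B$ of mass $M$ couples to an octet
baryon $B'$ of mass $M'=M+\Delta$ and a meson $\phi$ of mass $m$ through
\begin{equation}
\mathcal L=\frac{\sqrt w}{f}\,\bar B'(x)\gamma^\mu\gamma_5B(x)\,\mathcal D_\mu
\int\dif^4y\,F(x-y)\,\mathcal G(x,y)\,\phi(y)+{\rm H.c.},
\end{equation}
where $\mathcal G$ is the straight gauge link. The decuplet coupling is similar. The
Fourier transform $\tilde F$ of $F$ is a real function of the meson virtuality
$v=m^2-k^2$, with $\tilde F(0)=1$. We assume that it allows the usual Wick rotation, and
that
\begin{equation}
0\le P(v)\equiv\frac{\tilde F(v)^2}{v}\le P_0(v)\equiv\frac1v-\frac1{v+\Lambda_0^2},
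\qquad v>0,
\label{eq:class}
\end{equation}
for some $\Lambda_0$. No shape is imposed, and $\tilde F$ need not be monotonic. The dipole
$\tilde F=(1+v/\Lambda^2)^{-2}$ of Ref.~\cite{YW} satisfies Eq.~\eqref{eq:class} for
$\Lambda\le2\Lambda_0$. Monopoles and Gaussians satisfy it for $\Lambda\le\sqrt2\Lambda_0$.
The nonlocal photon vertex multiplies every loop by a factor $F_\gamma(Q^2)$, with
$0<F_\gamma\le F_\gamma(0)=1$.

At tree level the sea current couples only through operators proportional to the trace of
the quark charge matrix. They give the same functions $g_M(Q^2)$ and $g_E(Q^2)$, with
$g_E(0)=0$, in $G^\Sigma$, $G^N$ and $G^s$. The choice $c_3=c_2-c_1$ of Ref.~\cite{YW}
sets them to zero. Here they are arbitrary.

The loop channels are listed in Table~\ref{tab:ch}. In each of them the meson contains the
sea antiquark and the baryon contains the sea quark. The coefficients for $G^\Sigma$ are
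those of the $d$ current in $\Sigma^+$, where no separation of quark flows is needed. They
agree with Ref.~\cite{YW}. The channels of $G^N$ follow from those of $G^s$ by giving the
quark in the loop the light mass \cite{Leinweber04,Chen}. We write
\begin{equation}
a=\frac{D^2}{3},\qquad b=\frac{(D-F)^2}{2},\qquad c=\frac{\mathcal C^2}{36},\qquad
w_0=a+F^2+b .
\end{equation}
For each of the three form factors the octet coefficients add up to $w_0$ and the decuplet
coefficients add up to $9c$.

\begin{table}[tbp]
\caption{\label{tab:ch}Loop channels, coefficients $w$ and mass differences $\Delta$. The
middle columns give $\int\dif v\,yP$ in GeV for $P=P_0$ and for the dipole. The last
column is $A(m^2)$ of Eq.~\eqref{eq:A} in GeV$^{-1}$. Cutoffs and $\Delta$ are in GeV.}
\centering
\begin{tabular}{c|c|c|r|cccc|r}
\hline
 & Channel & $w$ & $\Delta$ & $\Lambda_0=0.5$ & $\Lambda_0=1$ & $\Lambda=0.8$
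 & $\Lambda=1$ & $A$\\ \hline
$G^\Sigma$ & $\Lambda\pi$ & $a$ & $-0.077$ & 1.473 & 3.127 & 0.636 & 0.853 & 18.89\\
 & $\Sigma\pi$ & $F^2$ & $0$ & 1.196 & 2.738 & 0.432 & 0.613 & 11.38\\
 & $N\bar K$ & $b$ & $-0.254$ & 0.930 & 2.529 & 0.159 & 0.301 & 4.95\\
 & $\Sigma^*\pi$ & $3c$ & $0.192$ & 0.869 & 2.199 & 0.236 & 0.361 & 6.43\\
 & $\Delta\bar K$ & $6c$ & $0.039$ & 0.628 & 1.888 & 0.062 & 0.134 & 3.02\\ \hline
$G^N$ & $N\pi$ & $w_0$ & $0$ & 1.196 & 2.738 & 0.432 & 0.613 & 11.38\\
 & $\Delta\pi$ & $9c$ & $0.293$ & 0.771 & 2.016 & 0.189 & 0.295 & 5.36\\ \hline
$G^s$ & $\Lambda K$ & $(D+3F)^2/12$ & $0.177$ & & & & &\\
 & $\Sigma K$ & $3b/2$ & $0.254$ & & & & &\\
 & $\Sigma^*K$ & $9c$ & $0.446$ & & & & &\\ \hline
\end{tabular}
\end{table}

\section{sea quark form factors}

We first combine the meson rainbow diagram with the two diagrams generated by the gauge
link. Let $k_1$ and $k_2=k_1+q$ be the meson momenta, and let $\tilde F_i=\tilde F(v_i)$.
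The gauge link vertex contains $(k_1+k_2)^\mu(\tilde F_1-\tilde F_2)/(v_2-v_1)$
\cite{YW}. After a shift of the loop momentum the three diagrams have the same Dirac
structure, and their scalar factors add up to
\begin{equation}
\frac{\tilde F_1\tilde F_2}{v_1v_2}
+\Big(\frac{\tilde F_1}{v_1}+\frac{\tilde F_2}{v_2}\Big)\frac{\tilde F_1-\tilde F_2}{v_2-v_1}
=\frac{P(v_1)-P(v_2)}{v_2-v_1}
=-\int_0^1\dif x\,P'\big((1-x)v_1+xv_2\big)\equiv\Pi .
\label{eq:Pi}
\end{equation}
All other diagrams contain the single factor $P(v)$. The covariant one-loop amplitude is
therefore linear in $P$. The idea of moving vertex form factors into a gauged propagator
is due to Gross and Riska \cite{GrossRiska}.

We now keep the leading order in $1/M$, at fixed $\Delta$ and fixed regulator. The diagrams
with the current on the baryon then contribute only to $G_E$. The Kroll-Ruderman diagrams
vanish, because their leading integrand is odd in $\bm k$. With $k^0=ik_4$ and
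$Q^2=\bm q^2$, a meson of unit charge gives the charge and current densities
\begin{equation}
(\rho,\bm J)=\frac{w}{f^2}\int\frac{\dif^4k}{(2\pi)^4}\,
\frac{(\bm\sigma\cdot\bm k_2)(\bm\sigma\cdot\bm k_1)}{\Delta+ik_4}\,
\big(2ik_4,\ \bm k_1+\bm k_2\big)\,\Pi ,
\label{eq:static}
\end{equation}
where $\bm J=i\bm\sigma\times\bm q\,G_M/2M_N$. For a decuplet state $\sigma_i\sigma_j$ is
replaced by $\delta_{ij}-\sigma_i\sigma_j/3$. This multiplies $\rho$ by $2/3$ and $\bm J$
by $-1/3$.

Let $\bm\ell=\bm k_1+x\bm q$, $\ell_4=k_4$ and $X=x(1-x)Q^2$. The argument of $P'$ becomes
$\ell_E^2+m^2+X$, and $\bm k_1\cdot\bm k_2$ averages to $\bm\ell^2-X$. We integrate by
parts, in $\bm\ell$ for the current and in $\ell_4$ for the charge. This gives
\begin{align}
G_M^{\rm meson}&=\frac{2M_Nw}{f^2}\int_0^1\dif x\,I(X),\qquad
I(X)=\int\frac{\dif^4\ell}{(2\pi)^4}\frac{P(\ell_E^2+m^2+X)}{\Delta+i\ell_4},\\
\rho(Q^2)&=\frac{w}{f^2}\int_0^1\dif x\int\frac{\dif^4\ell}{(2\pi)^4}
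\frac{(\bm\ell^2-X)\,P(\ell_E^2+m^2+X)}{(\Delta+i\ell_4)^2}.
\label{eq:rho}
\end{align}
For $\Delta>0$ the average of $1/(\Delta+i\ell_4)$ over the sphere $\ell_E^2=v-m^2$ is
$2(r-\Delta)/\ell_E^2$, where $r=\sqrt{v-m^2+\Delta^2}$. When $\Delta$ is continued to
$-m<\Delta<0$, the pole at $\ell_4=i\Delta$ crosses the contour. Its residue adds
$\int\dif^3\ell\,P(\bm\ell^2+m^2-\Delta^2+X)/(2\pi)^3$. In both cases
\begin{equation}
I(X)=\frac1{8\pi^2}\int_0^\infty\dif v\,y(v)P(v+X),\qquad
-\frac{\partial I}{\partial\Delta}=\frac1{8\pi^2}\int_0^\infty\dif v\,h(v)P(v+X),
\end{equation}
with the nonnegative kernels
\begin{equation}
(y,h)=\begin{cases}
(r-\Delta,\ 1-\Delta/r), & v\ge m^2,\\
(2r,\ -2\Delta/r), & \Delta<0,\quad m^2-\Delta^2<v<m^2,\\
(0,0), & \text{otherwise}.
\end{cases}
\label{eq:kernel}
\end{equation}

The meson carries sea quark number $-1$, and the baryon rainbow diagram equals $\rho(0)$.
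A channel thus contributes $-G_M^{\rm meson}$ to $G_M$ and $\rho(0)-\rho(Q^2)$ to $G_E$.
In Eq.~\eqref{eq:rho}, the $X$ derivative of the $\bm\ell^2$ term is
$\frac32\,\partial I/\partial\Delta$, and the other term is
$X\,\partial I/\partial\Delta$.

Chiral symmetry also requires the Weinberg-Tomozawa bubble and its tadpole, which were not
included in Ref.~\cite{YW}. We regulate them in the same way. For each valence quark that
can pair with the sea antiquark, the bubble follows from $\rho$ in Eq.~\eqref{eq:static} by
replacing $w(\bm\sigma\cdot\bm k_2)(\bm\sigma\cdot\bm k_1)/(\Delta+ik_4)$ with $-ik_4/2$.
It equals $\int\dif x\int\dif^4\ell\,P/[2f^2(2\pi)^4]$, and the tadpole cancels its value
at $Q^2=0$. Collecting all terms we obtain, for $\alpha=\Sigma,N,s$,
\begin{align}
G_M^\alpha&=g_M-\frac{M_NF_\gamma}{4\pi^2f^2}\int_0^1\dif x\int_0^\infty\dif v\,
Y_\alpha(v)\,P(v+X),\label{eq:GM}\\
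G_E^\alpha&=g_E+\frac{F_\gamma}{16\pi^2f^2}\int_0^1\dif x\int_0^\infty\dif v
\Big\{\big[3Z_\alpha(v)+W_\alpha(v)\big]\int_0^X\dif\xi\,P(v+\xi)
+2XZ_\alpha(v)P(v+X)\Big\}.\label{eq:GE}
\end{align}
With $\theta_\phi=\theta(v-m_\phi^2)$, the kernels are
\begin{equation}
Y_\alpha=\sum_{\rm oct}wy-\frac13\sum_{\rm dec}wy,\qquad
Z_\alpha=\sum_{\rm oct}wh+\frac23\sum_{\rm dec}wh,\qquad
(W_\Sigma,W_N,W_s)=\tfrac12\big(2\theta_\pi+\theta_K,\ 3\theta_\pi,\ 3\theta_K\big).
\end{equation}
The normalization can be checked with the $n\pi^+$ cloud of the proton, where $w=g_A^2/2$.
The same integrals then reproduce the known term $-g_A^2M_Nm_\pi/8\pi f^2$ in the magnetic
moment and the factor $1+5g_A^2$ in the charge radius \cite{BKKM}.

We can now state the main result. Take $D=0.76$ and $F=0.50$ as in Ref.~\cite{YW},
$m_\pi=0.138$ GeV, $m_K=0.496$ GeV, the splittings of Table~\ref{tab:ch}, and any
$\mathcal C^2\le1.38$. Then, for every regulator obeying Eq.~\eqref{eq:class}, for
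arbitrary $g_{E,M}$ and for all $Q^2\ge0$,
\begin{gather}
G_M^N-B(Q^2)\ \le\ G_M^\Sigma\ \le\ G_M^N\ \le\ G_M^s\ \le\ g_M,\label{eq:main}\\
G_E^\Sigma\ \ge\ G_E^s\ \ge\ g_E,\label{eq:mainE}
\end{gather}
where
\begin{equation}
B(Q^2)=\frac{M_N}{4\pi^2f^2}\int_0^1\dif x\int_0^\infty\dif v\,H(v)P_0(v+X)\le B(0),
\qquad H=Y_\Sigma-Y_N .
\label{eq:B}
\end{equation}
For $g_{E,M}=0$ this proves, for the whole class of regulators, the signs of $G^\Sigma$
found numerically in Refs.~\cite{WLT,YW}. The two bounds on $G_M^\Sigma$ cannot be improved
within the class. The lower one is reached for $P=P_0$ and $F_\gamma=1$, and the upper one
is approached as the cutoff goes to zero.

Since $0\le P\le P_0$, Eq.~\eqref{eq:main} follows once we show that
$Y_\Sigma\ge Y_N\ge Y_s\ge0$ at every $v$. We work in GeV and define
\begin{equation}
K^2=v-m_\pi^2,\qquad \kappa^2=v-m_K^2,\qquad y_\Delta(K)=\sqrt{K^2+\Delta^2}-\Delta .
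\end{equation}
For $v<m_\pi^2$ only the $\Lambda\pi$ channel is open, and $H\ge0$. For $v\ge m_\pi^2$,
\begin{equation}
H=a\big[y_{-0.077}(K)-K\big]+b\big[y_{N\bar K}-K\big]
+c\big[3y_{0.293}(K)-y_{0.192}(K)-2y_{\Delta\bar K}\big].
\label{eq:H}
\end{equation}
The first term is at least $0.077a>0.0148$, and $b=0.0338$. The $N\bar K$ channel opens at
$K_1=0.403$, and the $\Delta\bar K$ channel opens at $K_2=0.476$.

Consider first $K\le K_2$. The product $\Delta\,y_\Delta(K)$ increases with $\Delta>0$, so
$y_{0.192}\le1.53\,y_{0.293}$ and the last bracket is nonnegative. If $K\le0.43$, then
$H\ge0.0148-0.43b>0$. If $0.43\le K\le K_2$, then $y_{N\bar K}=2\sqrt{K^2-K_1^2}>0.29$,
and $H\ge0.0148-0.19b>0$.

For $K\ge K_2$ put $d=K-\sqrt{K^2-K_1^2}$. It decreases with $K$, so $0<d<0.223$. The
second bracket of Eq.~\eqref{eq:H} equals $0.254-d$. In the third bracket we use
\begin{equation}
3\sqrt{K^2+0.293^2}-\sqrt{K^2+0.192^2}\ge2K,\qquad
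\sqrt{\kappa^2+0.039^2}\le\sqrt{\kappa^2+0.254^2}=K-d,
\end{equation}
which show that it is at least $2d-0.609$. Hence
\begin{equation}
H\ge0.0234-0.609\,c+(2c-b)\,d .
\label{eq:Hlow}
\end{equation}
The right side is linear in $d$. It is nonnegative at both $d=0$ and $d=0.223$ when
$c\le0.0384$, which covers $\mathcal C^2\le1.38$. Thus $H\ge0$ everywhere.

Next, $Y_N=w_0K-3c\,y_{0.293}(K)$ is nonnegative and increasing in $K$, because
$w_0=0.476>3c$ and $\dif y_\Delta/\dif K\le1$. For $v<m_K^2$ we have $Y_s=0$. For
$v\ge m_K^2$ it is enough to compare $Y_s$ with $Y_N$ evaluated at $K=\kappa$. The function
$n_\Delta=\kappa-y_\Delta(\kappa)$ is increasing and concave in $\Delta$, with $n_0=0$.
Therefore $n_{0.446}-n_{0.293}\le n_{0.153}\le n_{0.177}$, and
\begin{equation}
Y_N-Y_s\ge w_0n_{0.177}-3c\,(n_{0.446}-n_{0.293})\ge0,\qquad
Y_s\ge(w_0-3c)\,y_{0.446}(\kappa)\ge0 .
\end{equation}
This completes the proof of Eq.~\eqref{eq:main}.

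For Eq.~\eqref{eq:mainE} we need $Z_\Sigma\ge Z_s\ge0$ and $W_\Sigma\ge W_s\ge0$. The second
pair is evident, and $Z_s$ vanishes below $m_K^2$. Above $m_K^2$, the octet channels of
$G^\Sigma$ have $\Delta\le0$ and so $h\ge1$, while those of $G^s$ have $h\le1$. For
$\Delta>0$ the kernel $h$ decreases with both $m$ and $\Delta$. Each decuplet channel of
$G^\Sigma$ therefore has a larger kernel than $\Sigma^*K$. Since the total coefficients are
equal, Eq.~\eqref{eq:mainE} follows for any values of the couplings.

The integrals over $v$ can be done in closed form. Integration by parts and a change of
variable to $r$ give $\int\dif v\,y/(v+\xi)^2=A(m^2+\xi)$, where
\begin{equation}
A(m^2)=\int_\Delta^\infty\frac{\dif r}{r^2+m^2-\Delta^2}
=\frac{\arccos(\Delta/m)}{\sqrt{m^2-\Delta^2}},
\label{eq:A}
\end{equation}
continued analytically for $\Delta>m$. We also have
$h=\theta(v-m^2)-2\Delta\,\dif y/\dif v$. Define
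\begin{equation}
\mathcal F(m^2)=2(m^2-\Delta^2)A-\Delta\ln m^2,\qquad
\mathcal E(m^2)=\ln m^2-2\Delta A .
\end{equation}
The first is the usual heavy baryon loop function \cite{Jenkins}, and $\mathcal F'=A$. Then
\begin{equation}
\int\dif v\,(y,h)\,P_0(v+X)=(\mathcal F,\mathcal E)(m^2+X+\Lambda_0^2)
-(\mathcal F,\mathcal E)(m^2+X).
\label{eq:closed}
\end{equation}
For the dipole, $P=1/v-\sum_{n=0}^3\Lambda^{2n}/(v+\Lambda^2)^{n+1}$. The first term on the
right of Eq.~\eqref{eq:closed} is then replaced by
$\sum_{n=0}^3(-\Lambda^2)^n(\mathcal F,\mathcal E)^{(n)}(m^2+X+\Lambda^2)/n!$.

To test the heavy baryon expansion we also give the covariant sea magnetic moment for a
minimally coupled octet channel. The pseudovector vertex differs from a pseudoscalar one,
of strength $\sqrt w(M+M')/f$, by contact terms that do not contribute to the Pauli form
factor. In the standard pseudoscalar result \cite{Leveille}, the baryon and meson diagrams
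have the common integrand $(1-\eta)(M'-\eta M)/(\eta v_\eta)$ with weights $1-\eta$ and
$\eta$. Here $v_\eta=m^2+(1-\eta)(M'^2/\eta-M^2)$. Adding them and using the linearity in
$P$, we find
\begin{equation}
\mu_{\rm cov}=-\frac{M_Nw}{4\pi^2f^2}\,\frac{(M+M')^2}{2}\int_0^1\dif\eta\,
(1-\eta)\Big(\frac{M'}{\eta}-M\Big)P(v_\eta).
\label{eq:cov}
\end{equation}

The largest term in $G_M^\Sigma-G_M^N$ comes from the $\Lambda\pi$ channel. Its long-range
part can be obtained without a chiral or heavy baryon expansion. Let $M=M_\Sigma$,
$M'=M_\Lambda$, $m=m_\pi$, $\delta=M-M'$ and $t=-Q^2$. Because $M^2>M'^2+m^2$, the
$\pi\pi\Lambda$ triangle has an anomalous threshold \cite{Karplus} at
\begin{equation}
t_0=\frac{(m^2-\delta^2)\big[(M+M')^2-m^2\big]}{M'^2}=2.94\,m^2 .
\end{equation}
This threshold is known from one-loop studies of hyperon densities \cite{Alarcon}. We make
the usual assumption of dispersion theory that the singularities are the Landau
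singularities of hadronic graphs, so that this is the only one below $4m^2$. On its cut
all three lines are on shell \cite{Cutkosky}. The vertices are then the physical
pseudoscalar $\Sigma^+\Lambda\pi^+$ coupling $g$ and the $d$ quark form factor of $\pi^+$.
By $G$ parity the latter is exactly $-F_\pi(t)$.

The scalar triangle is
\begin{equation}
C(t)=\int_0^1\dif x\int_0^1\frac{\dif\eta}{v_\eta-x(1-x)\eta t}
=\int_0^1\dif x\int_{M'-E_0}^\infty\frac{\dif\xi}{\xi+E_0}\,
\frac1{\xi^2+t(x-\frac12)^2-\frac14(t-t_0)},
\end{equation}
where $\xi=M'/\eta-E_0$ and $E_0^2=M^2-t_0/4$. For $t_0<t<4m^2$ the denominator vanishes
on an ellipse inside the integration region. Integrating around it gives
$\im C=\pi^2/(E\sqrt t)$, with $E^2=M^2-t/4$.

Let $\bar p$ be the mean hyperon momentum and $\ell\mp q/2$ the pion momenta. The numerator
of the triangle is $-F_\pi(g^2/16\pi^2)\,2\ell^\mu(\delta-\slashed\ell)$. The mass shell
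conditions give $\ell=\beta\bar p+\ell_\perp$, with $\ell_\perp$ orthogonal to $\bar p$ and
$q$, and
\begin{equation}
\beta=\frac{M^2+m^2-M'^2-t/2}{2E^2},\qquad \ell_\perp^2=-\frac{M'^2(t-t_0)}{4E^2}.
\end{equation}
The azimuthal average of $2\ell^\mu(\delta-\slashed\ell)$ between spinors is
$2\beta(\delta-\beta M)\bar p^\mu-\ell_\perp^2\gamma_\perp^\mu$, where
$\gamma_\perp^\mu=\gamma^\mu-M\bar p^\mu/E^2$. The full vertex is
$G_EM\bar p^\mu/E^2+(M/M_N)G_M\gamma_\perp^\mu$. Comparing the two, we obtain for
$t_0<t<4m^2$
\begin{align}
\im G_M^\Sigma&=-g^2F_\pi(t)\,\frac{M_NM'^2(t-t_0)}{64ME^3\sqrt t},\label{eq:imM}\\
\im G_E^\Sigma&=-g^2F_\pi(t)\,
\frac{(M^2+m^2-M'^2-t/2)\big[M't-2M(m^2-\delta^2)\big]}{64ME^3\sqrt t}.\label{eq:imE}
\end{align}
For $M\to\infty$, $g^2=4M^2a/f^2$ and $F_\pi=1$, these agree with the continuation of
Eqs.~\eqref{eq:GM} and \eqref{eq:GE} at $F_\gamma=1$, which is an independent check.

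Both spectral functions are negative. The pion form factor is close to $1.1$ in this
interval. The first factor in the numerator of Eq.~\eqref{eq:imE} exceeds
$M^2-M'^2-m^2>0$, and the second exceeds $(m^2-\delta^2)(M^2+M'^2-m^2)/M'>0$. For any
$t_1$ between $t_0$ and $4m^2$, the coefficient of $t^n$ in $G^\Sigma$ is
$\pi^{-1}\int_{t_0}^{t_1}\dif t\,\im G^\Sigma/t^{n+1}+O(t_1^{-n})$. Hence all sufficiently
high radial moments of $G_E^\Sigma$ and $G_M^\Sigma$ are negative. They exceed the moments
of $G^N$ and $G^s$ by a factor that grows geometrically with $n$, because the nucleon has
no singularity below $4m^2$. A $z$ expansion of $G^\Sigma$ at physical masses should
accordingly place the branch point at $t_0$.

\section{numerical results}

We take $f=0.093$ GeV and $\mathcal C=1$ as in Ref.~\cite{YW}, with $M_N=0.939$ GeV and
$M_\Sigma=1.193$ GeV. Then $M_N/4\pi^2f^2=2.750$ GeV$^{-1}$. The loop values below follow
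by substitution in the closed expressions, with the intermediate values given in
Table~\ref{tab:ch}. The radii are defined by $\langle r^2\rangle=-6\,\dif G/\dif Q^2$ at
$Q^2=0$. For $F_\gamma=1$ the differences between the nucleon and $\Sigma$ are
\begin{equation}
\big(\delta\mu,\ \delta\langle r_M^2\rangle\big)
=\frac{M_N}{4\pi^2f^2}\int\dif v\,H\,(P,\,-P'),\qquad
\delta\langle r_E^2\rangle=\frac1{16\pi^2f^2}\int\dif v\,
\big[5(Z_\Sigma-Z_N)+W_\Sigma-W_N\big]P .
\end{equation}
They are listed in Table~\ref{tab:diff}. Both radius differences stay finite when the
regulator is removed. Only the magnetic radius depends on $F_\gamma$, and a dipole
$F_\gamma$ adds $12\,\delta\mu/\Lambda^2\approx0.06$ fm$^2$ to it.

\begin{table}[tbp]
\caption{\label{tab:diff}Light sea quantities of the nucleon minus those of $\Sigma$. For
$P=P_0$ the entry $\delta\mu$ is the bound $B(0)$. Cutoffs are in GeV.}
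\centering
\begin{tabular}{l|c|c|c}
\hline
Regulator & $\delta\mu$ ($\mu_N$) & $\delta\langle r_M^2\rangle$ (fm$^2$)
& $\delta\langle r_E^2\rangle$ (fm$^2$)\\ \hline
Dipole, $\Lambda=0.8$ & 0.098 & 0.132 & 0.030\\
Dipole, $\Lambda=1.0$ & 0.118 & 0.136 & 0.030\\
$P_0$, $\Lambda_0=0.5$ & 0.136 & 0.136 & 0.033\\
$P_0$, $\Lambda_0=1.0$ & 0.192 & 0.141 & 0.038\\
None & log.\ divergent & 0.142 & 0.054\\ \hline
\end{tabular}
\end{table}

The sign of $\mu^\Sigma$ already follows from Eq.~\eqref{eq:main} and the lattice value
$\mu^s=-0.0179(20)$ \cite{ETMC}. Similarly, Eq.~\eqref{eq:mainE} and
$\langle r_E^2\rangle^s=-0.0055(6)$ fm$^2$ \cite{ETMC} give a negative charge radius. For
the size we use the light sea results of Ref.~\cite{Sufian}, with errors added in
quadrature,
\begin{equation}
\mu^N=-0.129(37),\qquad \langle r_E^2\rangle^N=-0.061(22)\ {\rm fm}^2 .
\end{equation}
For every regulator with $\Lambda_0=0.5$ GeV, and for any contact term, we then have
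\begin{equation}
-0.265(37)\ \le\ \mu^{d,\Sigma^+}\ \le\ -0.129(37).
\label{eq:result}
\end{equation}
Doubling $\Lambda_0$ admits dipoles up to 2 GeV, and only moves the lower end to
$-0.321(37)$. A revised lattice value of $\mu^N$ would shift both ends by the same amount.
At finite $Q^2$ the width of the band is $B(Q^2)$, which is smaller.

For the dipoles used in Ref.~\cite{YW} we find $\mu^{d,\Sigma^+}=-0.237(37)(10)$. The
second error is the variation over $\Lambda=0.8$--$1.0$ GeV, which was $0.083$ in that
work. The charge radius is $-0.091(22)$ fm$^2$ for these dipoles, and $-0.115(22)$ fm$^2$
with no regulator.

The reason for the smaller magnetic moment is easy to identify. With $g_M=0$, the same
dipoles give $\mu^\Sigma=-0.62$ to $-0.85$ in Eq.~\eqref{eq:GM}, similar to
Ref.~\cite{YW}. However, they also give $\mu^N=-0.52$ to $-0.74$, at least four times the
lattice value. A vanishing contact term is therefore incompatible with the nucleon result
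for these regulators. They also overestimate $|\mu^N-\mu^s|$, which requires either a much
softer regulator or a contact term that depends on the mass of the loop quark. This is why
we normalize to the light sea of the nucleon. Softer regulators are included in
Eq.~\eqref{eq:result}, and any such contact term cancels in $G^\Sigma-G^N$.

Equation~\eqref{eq:result} is a bound at the order considered, and not a bound in full QCD.
We have examined two corrections to it. The first is recoil. For $P=P_0$ and
$\Lambda_0=0.5$ GeV the integral in Eq.~\eqref{eq:cov} is elementary. It replaces the
$\Lambda\pi$, $\Sigma\pi$, $N\bar K$ and $N\pi$ entries of Table~\ref{tab:ch} by $0.728$,
$0.578$, $0.273$ and $0.509$. Each loop is reduced by a factor of two or more, but the
octet part of $\delta\mu$ only changes from $0.122$ to $0.143$.

The second is a larger decuplet coupling. For $\mathcal C=1.5$, Eq.~\eqref{eq:Hlow} gives
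$H\ge-0.0147\,\theta_K$. The negative part of $H$ then contributes at most
$2.75\times0.0147\ln(1+\Lambda_0^2/m_K^2)<0.03$ in magnitude. The integral in
Eq.~\eqref{eq:B} becomes $0.154$, so that $-0.03\le\delta\mu\le0.19$.

We have not computed decuplet recoil, the magnetic couplings of the intermediate baryons,
or contact terms that depend on the valence quark masses. We estimate the higher orders as
$(m_K/M_N)B(0)\approx0.07$. Taking the center and half-width of Eq.~\eqref{eq:result}, we
arrive at
\begin{equation}
\mu^{d,\Sigma^+}=-0.20\pm0.04\,({\rm lattice})\pm0.07\,({\rm regulator})
\pm0.07\,({\rm higher\ orders}).
\end{equation}
This is compatible with Ref.~\cite{WLT}. It differs from the result of Ref.~\cite{YW} by
more than three times the combined uncertainty.

A check that does not use the loop expansion comes from charge symmetry, as in
Ref.~\cite{Leinweber96}. It gives
$\mu^{d,\Sigma^+}=\mu_{\Sigma^+}+2\mu_{\Sigma^-}+\mu^{s,\Sigma}$, where $\mu^{s,\Sigma}$
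includes the valence strange quark. The measured moments give
$\mu_{\Sigma^+}+2\mu_{\Sigma^-}=0.138(51)$ \cite{PDG}. Reference~\cite{NPLQCD} finds
$1.87(12)$ and $2.34(12)$ for the sum and difference of the connected anomalous moments of
$\Sigma^\pm$, in units of $e/2M_\Sigma$. With uncorrelated errors, the connected part of
$\mu^{s,\Sigma}$ is then $-0.50(15)\,\mu_N$. Taking $-0.02(2)$ for the strange sea, as in
the nucleon, gives $\mu^{d,\Sigma^+}=-0.38(16)$. This agrees with our value within errors.
It rests on an extrapolation from $m_\pi\ge450$ MeV, and is not precise enough to
discriminate between the predictions by itself.

\section{summary}

\begin{table}[tbp]
\caption{\label{tab:sum}Light sea magnetic moments and charge radii of $\Sigma$ hyperons.
In the last two rows the first error is from the lattice input and the second is from the
regulator. Higher orders are not included in these errors.}
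\centering
\begin{tabular}{l|c|c|c|c}
\hline
 & Sea & Contact term & $\mu$ ($\mu_N$) & $\langle r_E^2\rangle$ (fm$^2$)\\ \hline
Ref.~\cite{WLT} & $d$ in $\Sigma^+$ & zero & $-0.38^{+0.16}_{-0.17}$ & \\
Ref.~\cite{YW} & $d$ in $\Sigma^+$ & zero & $-0.676(83)$ & $-0.119(7)$\\
Ref.~\cite{YW} & $u$ in $\Sigma^+$ & zero & $-0.251(25)$ & $-0.041(3)$\\
Ref.~\cite{YW} & $u,d$ in $\Sigma^0$ & zero & $-0.310(35)$ & $-0.061(3)$\\ \hline
Dipole, $\Lambda=0.8$--$1.0$ GeV & $u,d$ in $\Sigma^{\pm,0}$ & arbitrary
& $-0.24(4)(1)$ & $-0.091(22)(1)$\\
Any regulator, $\Lambda_0=0.5$ GeV & $u,d$ in $\Sigma^{\pm,0}$ & arbitrary
& $-0.20(4)(7)$ & \\ \hline
\end{tabular}
\end{table}

We have derived the light sea quark form factors of $\Sigma$ hyperons in nonlocal chiral
effective theory for a general regulator and a general singlet contact term. At one loop
and leading order in $1/M$, the magnetic form factor lies between $G_M^N-B$ and $G_M^N$ at
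every $Q^2$, and the electric form factor is at least the strange one of the nucleon. The
lattice results for the nucleon then give a negative magnetic moment whose magnitude is
about one third of the previous nonlocal prediction. It is common to the $u$ and $d$ sea of
$\Sigma^+$, $\Sigma^0$ and $\Sigma^-$. The results are compared in Table~\ref{tab:sum}.

The excess over the nucleon is mainly due to the nearby $\Lambda\pi$ state. It also
produces a cut below $4m_\pi^2$, on which both spectral functions are negative and fixed by
on-shell quantities. The strange sea of $\Sigma$ has not been evaluated here. A lattice
calculation of $G^\Sigma-G^N$, which can use the same quark loops for both baryons, would
test the bounds directly.

\end{document}
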